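# A tree-graph inequality for two-connected graphs and the convergence of the virial expansion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We bound Mayer's sum over two-connected graphs by a sum over trees. For repulsive potentials it follows that the density–activity relation of an inhomogeneous gas is inverted by a convergent series under the Kotecký–Preiss condition $\int |f|e^{a}\,d|\nu|\le a$. The theorem of Jansen, Kuna and Tsagkarogiannis requires $e^{2a}$ here, and we show that $e^{a}$ is optimal. For homogeneous repulsive gases we show that the virial series has radius of convergence at least $0.42/C$. The best proved universal constant was $0.232$, and the sharp constant for the activity series is $1/e\approx 0.368$. We also treat potentials with an attractive part.

## 1. Introduction

### 1.1 Setting

Let $\mathbb X$ be a measurable space and $V:\mathbb X^2\to\mathbb R\cup\{\infty\}$ a symmetric measurable pair potential. The inverse temperature is absorbed into $V$. Put
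$$f=e^{-V}-1,\quad \bar f=1-e^{-|V|},\quad V_-=\max(-V,0),\quad H(x_1,\dots,x_n)=\sum_{i<j}V(x_i,x_j).$$
Thus $|f|=\bar f e^{V_-}$. A complex measure $\nu$ means a complex measurable function times a $\sigma$-finite measure, and $|\nu|$ is its total variation.

The partition function and the density at activity $z$ are given by
$$\Xi(z)=\sum_{n\ge0}\frac1{n!}\int e^{-H}dz^n,\qquad k(x;z)=\frac{\Xi(e^{-V(x,\cdot)}z)}{\Xi(z)},\qquad \rho[z]=k(\cdot\,;z)\,z .$$
Let $\varphi_n(x_1,\dots,x_n)$ and $D_n(x_1,\dots,x_n)$ be the sums of $\prod_{ij\in G}f(x_i,x_j)$ over the connected and the two-connected graphs $G$ on $\{1,\dots,n\}$, respectively. A single edge counts as two-connected. Define
$$D(x;\nu)=\sum_{n\ge1}\frac1{n!}\int D_{n+1}(x,\cdot)\,d\nu^n,\qquad \zeta[\nu]=e^{-D(\cdot;\nu)}\nu,$$
$$P(\nu)=\int d\nu-\sum_{n\ge2}\frac{n-1}{n!}\int D_n\,d\nu^n .$$
Formally, $\zeta$ is the inverse of $\rho$, and $P(\nu)=\log\Xi(\zeta[\nu])$. We write $\|D(x)\|_\nu$ for the series $D(x;\nu)$ with $|D_{n+1}|$ and $|\nu|$ in place of $D_{n+1}$ and $\nu$.

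We use two hypotheses, in which $\bar B,L:\mathbb X\to[0,\infty)$ are measurable.

* **(S)** $H(x_0,\dots,x_n)\ge-\sum_{i=1}^n\bar B(x_i)$ for all $x_0,\dots,x_n$.
* **(L)** $\sum_{i=1}^nV_-(x_0,x_i)\le L(x_0)$ whenever $H(x_0,\dots,x_n)<\infty$.

Hypothesis (S) is stability in Basuev's form. Hypothesis (L) holds with $L=0$ if $V\ge0$, and it holds for the usual hard-core potentials with an attractive tail. Adding the points one at a time shows that (L) implies (S) with $\bar B=L$.

In the *homogeneous case*, $\mathbb X=\mathbb R^d$, $V$ is translation invariant, $\bar B$ and $L$ are constants, and $C=\int\bar f(0,y)\,dy\in(0,\infty)$. Put $\beta_n=\frac1{n!}\int D_{n+1}(0,\cdot)$. Then $R_{\rm vir}$ is the radius of convergence of the virial series $\rho-\sum_n\frac n{n+1}\beta_n\rho^{n+1}$, and $R_{\rm May}$ is that of the activity series of the pressure.

### 1.2 Previous results

**Inhomogeneous systems.** Jansen, Kuna and Tsagkarogiannis [1] assume $H\ge-\sum_i B(x_i)$ and $V(x,\cdot)\ge-B^*(x)$. These assumptions imply (S) with $\bar B=B+B^*$. In its strongest form, their theorem gives convergence and inversion when
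$$\int\bar f(x,y)\,e^{2a(y)+B(y)+B^*(y)}\,|\nu|(dy)\le a(x)\quad\text{for all }x. \tag{1}$$
Jansen [4] later gave an abstract criterion and left open whether it improves (1) for inhomogeneous systems.

**Homogeneous repulsive systems.** The known universal lower bounds on $CR_{\rm vir}$ are as follows.

| Source | Constant |
|---|---|
| Lebowitz–Penrose [2] | 0.14476 |
| Scola [7], canonical ensemble | 0.1794 |
| Jansen–Kuna–Tsagkarogiannis [1] | 0.18393 |
| Groeneveld [3]; see also [4, 5, 6] | 0.23196 (quoted as 0.237961 in [8]) |
| Groeneveld, announced without proof (see [4]) | 0.27846 |

Fernández and Nguyen [6] also proved a bound $R_{\rm FN}$ that depends on the potential. It equals $0.3002/C$ for hard discs and never exceeds $1/(3C)$ (see Section 8).

**Homogeneous stable systems.** Procacci [8, Theorem 1] proved $R_{\rm vir}\ge F^*e^{-\bar B}/C$, with a temperature-dependent constant $F^*$ that ranges from $0.1447$ to $0.2419$.

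A tree-graph inequality for $D_n$ is noted as missing in [9, Section 6]. It has also been conjectured that, for repulsive potentials, the virial series converges in a larger domain than the activity series (see [4, Section 1]).

### 1.3 New results

Let $\tau_n(x_0;x_1,\dots,x_n)$ be the sum of $\prod_{ij\in T}\bar f(x_i,x_j)$ over the trees $T$ on $\{0,\dots,n\}$ in which $0$ is a leaf.

**Theorem 1 (tree-graph inequality).** Let $n\ge1$.

(a) Under (L), $\ |D_{n+1}(x_0,\dots,x_n)|\le e^{L(x_1)+\dots+L(x_n)}\,\tau_n(x_0;x_1,\dots,x_n)$.

(b) Under (S), $\ |D_{n+1}(x_0,\dots,x_n)|\le 2^{n-1}e^{\bar B(x_1)+\dots+\bar B(x_n)}\,\tau_n(x_0;x_1,\dots,x_n)$.

In particular, in any finite graph the sum of $(-1)^{\#\text{edges}}$ over the two-connected spanning subgraphs is at most the number of spanning trees in absolute value.

**Theorem 2 (virial inversion).** Let $\nu$ be a complex measure and $a:\mathbb X\to[0,\infty)$ measurable. Assume that one of the following holds for all $x$.

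(i) (L) holds, $\bar B=L$, and $\int\bar f(x,y)e^{a(y)+L(y)}|\nu|(dy)\le a(x)$.

(ii) $V\ge0$, $\bar B=L=0$, $a\equiv\log(1/0.42)$, and $\int|f(x,y)|\,|\nu|(dy)\le0.42$.

(iii) (S) holds and $\int\bar f(x,y)e^{2a(y)+\bar B(y)}|\nu|(dy)\le a(x)$.

Then $\|D(x)\|_\nu\le a(x)$ for all $x$. Moreover, $z=\zeta[\nu]$ has the following properties.

1. *Finite volume.* If $\int e^{a+\bar B}d|\nu|<\infty$, then $\Xi(z)=e^{P(\nu)}\ne0$ and $\rho[z]=\nu$. If also $\nu\ge0$, then $z$ is the only non-negative measure with $\int e^{\bar B}dz<\infty$ and density $\nu$.
2. *Any volume.* In cases (i) and (ii), the density expansions of all correlation functions converge absolutely, and they solve the Kirkwood–Salsburg equations with activity $z$. In case (iii), the activity expansion of $\log k(x;z)$ converges absolutely and $k(\cdot\,;z)z=\nu$.

For $V\ge0$, condition (i) is the Kotecký–Preiss condition [14] for the activity expansion, now imposed on the density. Condition (iii) contains (1). It also answers the question in [1, Section 4.1] of whether $B+B^*$ can be replaced by $\bar B$.

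**Theorem 3 (sharpness).** Let $\mathbb X=\{1,2\}$, $V(1,2)=\infty$ and $V(1,1)=V(2,2)=0$.

(a) For every $\theta\in[0,1)$ there are $\nu\ge0$ and $a\ge 0$ such that $\int|f(x,y)|e^{\theta a(y)}\nu(dy)\le a(x)$ for $x=1,2$, but $\|D(1)\|_\nu+\|D(2)\|_\nu=\infty$.

(b) The same divergence occurs at $\nu=(0.63,0.63)$, although the activity series of $\log\Xi$ converges absolutely for $|z_1|,|z_2|<\log2\approx0.693$.

So the exponent in (i) is optimal, and the best convergence constant in (ii) lies between $0.42$ and $0.63$. Part (b) also shows that the conjecture above, in the form "$R_{\rm vir}\ge R_{\rm May}$", fails on general spaces.

**Corollary 4 (homogeneous gases).**

(a) If $V\ge0$, then $R_{\rm vir}\ge0.42/C$, and the virial series equals the pressure for $0\le\rho<0.42/C$.

(b) For hard spheres in all sufficiently high dimensions, $R_{\rm vir}>1.14\,R_{\rm May}$.

(c) Under (L), $|\beta_n|\le\frac{n^{n-1}}{n!}(e^LC)^n$. Hence $R_{\rm vir}\ge e^{-1-L}/C$.

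(d) Under (S), let $\bar B_n\le\bar B$ be the best constant in (S) for at most $n+1$ points. Then
$$R_{\rm vir}\ge\sup_{r>0}\,r\exp\Big(-\sum_{n\ge1}\frac{n^{n-1}}{n!}(e^{\bar B_n}Cr)^n\Big)\ge\frac{e^{-\bar B}}{2eC}.$$
The first bound is strictly larger than that of [8, Theorem 1].

We do not claim that (d) dominates Groeneveld's bound at high temperature, or the special bound [8, Theorem 2] for Basuev potentials.

**Method and credit.** We start from a formal-series version of the density recursion of Michelen and Perkins [10], which adapts Weitz's method [15] to the continuum. Switching on the hard core before the attraction follows He [11]. Theorem 1(b) uses the partition scheme of Procacci and Yuhjtman [12] and the fixed point equation of [1]. The new steps are a closed recursion for *ratios* of densities, expanded in the density, and a norm in which the subtraction in that recursion costs nothing.

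## 2. Formal series

A series $K(\nu)=\sum_n\frac1{n!}\int K_n\,d\nu^n$ is a sequence of real symmetric measurable kernels. Write $K[J]$ for the kernel at $(x_j)_{j\in J}$. For a function $h$, write $h(J)=\sum_{j\in J}h(x_j)$. As in [1, Appendix A],
$$(KK')[J]=\sum_{I\subset J}K[I]K'[J\setminus I],\qquad e^K[J]=\sum_{\pi}\prod_{I\in\pi}K[I]\quad(K_0=0),$$
$$\Big(\int K(y)\,\nu(dy)\Big)[J]=\sum_{j\in J}K(x_j)[J\setminus j],$$
where $\pi$ runs over the set partitions of $J$. Substitution of a measure $e^{K(y;\nu)}\nu(dy)$ into a series is defined by the corresponding finite sums.

Put $\|K\|_{\nu,N}=\sum_{n\le N}\frac1{n!}\int|K_n|\,d|\nu|^n$ and $\|K\|_\nu=\sup_N\|K\|_{\nu,N}$. These seminorms are submultiplicative, and
$$\Big\|\int K(y)\,\nu(dy)\Big\|_{\nu,N+1}\le\int\|K(y)\|_{\nu,N}\,|\nu|(dy). \tag{2}$$
By Fubini's theorem, a formal identity holds numerically when all the series in it converge absolutely.

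We use the classical formal identities of Mayer theory; see [1, Section 3]. The series $k(x;z)$ has kernels $\varphi_{n+1}(x,\cdot)$, and $k(x;z)=e^{-A(x;z)}$, where
$$-A(x)[J]=\Big(\prod_{j\in J}(1+f(x,x_j))-1\Big)\varphi[J]. \tag{3}$$
Moreover,
$$D(x;\nu)=-A(x;\zeta[\nu]),\qquad \Xi(\zeta[\nu])=e^{P(\nu)}. \tag{4}$$

Let $\tau(x;\nu)$ be the series with kernels $\tau_n(x;\cdot)$, $n\ge1$. Decomposing a tree at the neighbour of $0$ gives
$$\tau(x;\nu)=\int\bar f(x,y)\,e^{\tau(y;\nu)}\,\nu(dy), \tag{5}$$
and this equation determines $\tau$. For a measure $\mu\ge0$, induction on $N$ using (2) and (5) gives the standard implication
$$\int\bar f(x,y)e^{a(y)}\mu(dy)\le a(x)\ \ \forall x\quad\Longrightarrow\quad\|\tau(x)\|_\mu\le a(x)\ \ \forall x. \tag{6}$$

## 3. Proof of Theorem 1(a)

### 3.1 The recursion

Give each point $y$ a label $\ell(y)\in[0,1)$. That is, replace $\mathbb X$ by $\mathbb X\times[0,1)$, with $V$ independent of the labels. We evaluate kernels only at tuples with distinct labels. This is consistent, because the operations of Section 2 involve only subtuples.

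For each $x$, order the points as follows. Those with $V(x,y)\ge0$ come before those with $V(x,y)<0$, and each of these two classes is ordered by label. Call this strict order $\prec_x$, and set
$$\chi_{xy}(y')=\begin{cases}e^{-V(x,y')}&\text{if }y'\prec_xy,\\ 1&\text{otherwise.}\end{cases}$$
For a finite measurable function $\phi\ge0$, define the following series in $\nu$:
$$w_\phi(x)=A(x;\zeta[\nu])-A(x;\phi\,\zeta[\nu]),\qquad u_\phi(x)=e^{w_\phi(x)}=\frac{k(x;\phi\,\zeta[\nu])}{k(x;\zeta[\nu])}.$$
Their kernels are polynomials in values of $f$ and $\phi$. By (4), $w_0(x)=-D(x)$.

**Lemma 5.** We have
$$w_\phi(x)=\int f(x,y)\big[\phi(y)\,u_{\phi\chi_{xy}}(y)-u_{\chi_{xy}}(y)\big]\,\nu(dy). \tag{7}$$

*Proof.* Telescoping in the order $\prec_x$ gives
$$\prod_{j\in J}(1+f(x,x_j))-1=\sum_{j\in J}f(x,x_j)\prod_{i\in J\setminus j}\chi_{xx_j}(x_i).$$
Multiply by $\varphi[J]\prod_{j\in J}\phi(x_j)$ and use (3). This yields
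$$-A(x;\phi z)=\int f(x,y)\,\phi(y)\,k(y;\phi\chi_{xy}z)\,z(dy).$$
Substitute $z=\zeta[\nu]$, which equals $\nu/k(\cdot\,;\zeta[\nu])$ by (4). The right side becomes $\int f(x,y)\phi(y)u_{\phi\chi_{xy}}(y)\,\nu(dy)$. Now subtract the same identity for $\phi=1$. ∎

### 3.2 Admissible functions

For a finite, possibly empty, tuple of points $S$, put
$$E_S(y)=\prod_{s\in S}\mathbf 1\{V(s,y)<\infty\}\,e^{V_-(s,y)}.$$
Let $\Phi_x$ be the set of measurable $\phi$ such that $0\le\phi\le E_S$ for some $S$ with $H(x,S)<\infty$. It contains $0$ and $1$. If $V\ge0$, it is the set of all measurable $[0,1]$-valued functions, and the next lemma is trivial.

**Lemma 6.** Assume (L). If $\phi\in\Phi_x$ and $\phi(y)>0$, then $\phi\chi_{xy}\in\Phi_y$ and $e^{V_-(x,y)}\phi(y)\le e^{L(y)}$.

*Proof.* Choose $S$ with $\phi\le E_S$ and $H(x,S)<\infty$. Since $E_S(y)>0$, we have $H(y,S)<\infty$.

Suppose $V(x,y)\ge0$. Then $\chi_{xy}\le1$, so $\phi\chi_{xy}\le E_S$. Also $\phi(y)\le E_S(y)\le e^{L(y)}$ by (L).

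Suppose $V(x,y)<0$, and let $S'=(S,x)$. Then $H(y,S')<\infty$. Every $y'$ with $V(x,y')=\infty$ precedes $y$, so $\chi_{xy}\le E_{(x)}$ and $\phi\chi_{xy}\le E_{S'}$. Also $e^{V_-(x,y)}\phi(y)\le E_{S'}(y)\le e^{L(y)}$ by (L). ∎

### 3.3 The induction

For a bounded function $F:\Phi_x\to\mathbb R$, let $\langle F\rangle_x$ be the length of the smallest closed interval that contains $0$ and all values of $F$. This is a norm, and $|F|\le\langle F\rangle_x$.

The norm is submultiplicative. Indeed, suppose $F\in[-q,p]$ and $F'\in[-q',p']$ with $p,q,p',q'\ge0$. Then
$$FF'\in[-\max(pq',qp'),\ \max(pp',qq')],$$
and this interval has length at most $(p+q)(p'+q')$.

We regard kernels as functions of $\phi$. We claim that, for all $x$ and $J$,
$$\big\langle w_\bullet(x)[J]\big\rangle_x\le e^{L(J)}\,\tau(x)[J]. \tag{8}$$
Both sides vanish for $J=\emptyset$. Assume (8) for all smaller sets. Fix $j\in J$, and write $y=x_j$, $\chi=\chi_{xy}$ and $F(\psi)=u_\psi(y)[J\setminus j]$. The exponential formula and submultiplicativity give
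$$\langle F\rangle_y\le e^{L(J\setminus j)}\,e^{\tau(y)}[J\setminus j].$$

Let $\mathcal I$ be the smallest closed interval containing $0$ and $F(\Phi_y)$. For $\phi\in\Phi_x$, put
$$G(\phi)=e^{V_-(x,y)}\phi(y)F(\phi\chi).$$
By Lemma 6, $G$ takes its values in $e^{L(y)}\mathcal I$. In particular, $G(1)$ lies in this interval. Hence $G-G(1)$ takes its values in the translate $e^{L(y)}\mathcal I-G(1)$, which contains $0$. Therefore
$$\langle G-G(1)\rangle_x\le e^{L(y)}\langle F\rangle_y .$$
The supremum norm would lose a factor $2$ at this step.

By (7), $w_\phi(x)[J]$ is the sum over $j\in J$ of the terms $\pm\bar f(x,x_j)\,(G(\phi)-G(1))$, with signs independent of $\phi$. Using (5), we get
$$\big\langle w_\bullet(x)[J]\big\rangle_x\le e^{L(J)}\sum_{j\in J}\bar f(x,x_j)\,e^{\tau(x_j)}[J\setminus j]=e^{L(J)}\tau(x)[J].$$
This proves (8). Evaluating at $\phi=0$ gives Theorem 1(a). ∎

## 4. Proof of Theorem 1(b)

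We first recall the argument of [12]. Order the pairs in $J$ so that $V(x_i,x_j)$ is non-decreasing. For a tree $T$ on $J$, let $\mathcal E_T$ be the set of pairs outside $T$ that come after every edge of the $T$-path joining their endpoints. The connected graphs with minimal spanning tree $T$ are exactly the graphs $T\cup\mathcal E$ with $\mathcal E\subset\mathcal E_T$. Hence
$$|\varphi[J]|\le\sum_T\Big(\prod_T\bar f\Big)\exp\Big(\sum_TV_--\sum_{\mathcal E_T}V\Big).$$

Let $\pi$ be the partition of $J$ into the components formed by the edges of $T$ with $V<0$. A pair in $\mathcal E_T$ that joins two blocks has $V\ge0$. A pair inside a block that is not in $\mathcal E_T$ has $V<0$. So the exponent above is at most $-\sum_{I\in\pi}H(x_I)$, where $x_I=(x_i)_{i\in I}$.

Now let $W=\sum_{j\in J}V(x,x_j)$. Then
$$|e^{-W}-1|=\max(1,e^{-W})(1-e^{-|W|})\le\max(1,e^{-W})\sum_{j\in J}\bar f(x,x_j).$$
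Apply (S) to each block, once without $x$ and once with $x$ in the role of $x_0$:
$$\sum_{I\in\pi}H(x_I)\ge-\bar B(J),\qquad W+\sum_{I\in\pi}H(x_I)=\sum_{I\in\pi}H(x,x_I)\ge-\bar B(J).$$
Inserting these estimates in (3) gives
$$|A(x)[J]|\le e^{\bar B(J)}\,\tau(x)[J]. \tag{9}$$

The equation $D(x)=-A(x;e^{-D}\nu)$ determines the kernels of $D$ recursively. By (9) and induction, $|D(x)[J]|\le e^{\bar B(J)}Y(x)[J]$, where $Y$ is the formal solution of $Y(x)=\tau(x;e^Y\nu)$.

Substituting $e^Y\nu$ in (5) gives $Y(x)=\int\bar f(x,y)e^{2Y(y)}\nu(dy)$. Thus $2Y(x;\nu)=\tau(x;2\nu)$, that is, $Y(x)[J]=2^{|J|-1}\tau(x)[J]$. ∎

## 5. The constant 0.42

In this section $V\ge0$ and $\sup_x\int|f(x,y)|\,|\nu|(dy)\le0.42=e^{-a}$, so $a=0.8675005\ldots$. Norms are taken with respect to $|\nu|$ times Lebesgue measure on the labels. Tuples with a repeated label then form a null set. We abbreviate $\|\cdot\|_N=\|\cdot\|_{\nu,N}$.

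We can pass $1/e$ because $\chi_{xy}$ changes the activity only at labels below $\ell(y)$.

**Lemma 7.** Let $K,K'$ be series without constant term. Suppose $\|K\|_N\le\alpha$, $\|K'\|_N\le\alpha'$ and $\|K-K'\|_N\le\delta$, where $|\alpha-\alpha'|\le\delta$. Then
$$\|e^K-e^{K'}\|_N\le\Gamma(\alpha,\alpha',\delta):=e^\alpha+e^{\alpha'}-2e^{(\alpha+\alpha'-\delta)/2}.$$

*Proof.* All three partial derivatives of $\Gamma$ are non-negative on the convex set $\{|\alpha-\alpha'|\le\delta\}$. The triple of actual norms lies in this set. So we may assume that the three hypotheses are equalities.

Let $Q[J]$ be the median of $0$, $K[J]$ and $K'[J]$. Kernel by kernel,
$$|K|=|Q|+|K-Q|,\quad |K'|=|Q|+|K'-Q|,\quad |K-K'|=|K-Q|+|K'-Q|.$$
Hence $q:=\|Q\|_N=(\alpha+\alpha'-\delta)/2$. The identity
$$e^K-e^{K'}=e^Q\big[(e^{K-Q}-1)-(e^{K'-Q}-1)\big]$$
now bounds the norm by $e^q(e^{\alpha-q}+e^{\alpha'-q}-2)=\Gamma(\alpha,\alpha',\delta)$. ∎

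Put $c=243/256$, and for $t\in[0,1]$ define
$$\delta(t)=\min\{1,(t/c)^{1/4}\},\quad \gamma(t)=2(1-e^{-\delta(t)/2}),\quad M(t)=\max\{e/4,\ e^{-a(1-\delta(t))}\}.$$
Then $\gamma\le1$, the function $M$ is non-decreasing with $M\le 1$, and $\Gamma(\alpha,\alpha,\delta(t))=e^\alpha\gamma(t)$.

**Lemma 8.** We have $t+(1-t)\gamma(t)\le\delta(t)$ and $\int_0^1M\le a$.

*Proof.* The first inequality is clear if $\delta(t)=1$. Otherwise write $\delta=\delta(t)$, so that $t=c\delta^4$. From $e^{-x}\ge(2-x)/(2+x)$ for $x\ge 0$ we get $\gamma(t)\le4\delta/(4+\delta)$. It therefore suffices to show $t(4-3\delta)\le\delta^2$. This holds because the maximum of $\delta^2(4-3\delta)$ on $[0,1]$ is $256/243$.

For the second inequality, let $\eta_0=1-a^{-1}\log(4/e)$. Then $0<\eta_0<0.555$, so $\eta_0^6<0.03$. We have
$$1-M(t)=\int_{\max(\eta_0,\delta(t))}^1ae^{-a(1-\eta)}d\eta .$$
Fubini's theorem and the bound $e^{-a(1-\eta)}\ge e^{\eta-1}\ge\eta$ give
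$$1-\int_0^1M=a\int_{\eta_0}^1e^{-a(1-\eta)}c\,\eta^4\,d\eta\ \ge\ \frac{ac(1-\eta_0^6)}6\ >\ 0.153\,a.$$
Finally, $1.153\,a>1.153\cdot0.8675>1$, so $\int_0^1M<1-0.153\,a<a$. ∎

Let $\Phi^t$ be the set of measurable $[0,1]$-valued functions $\phi$ with $\phi(y)=1$ whenever $\ell(y)\ge t$. Thus $\Phi^1$ consists of all measurable $[0,1]$-valued functions. Since $V\ge0$, we have $\chi_{xy}\in\Phi^{\ell(y)}$.

**Proposition 9.** For all $N$, $x$, $t\in[0,1]$, $\phi\in\Phi^t$ and $\psi\in\Phi^1$,
$$\|w_{\psi\phi}(x)-w_\psi(x)\|_N\le\delta(t), \tag{10}$$
$$\|w_\phi(x)\|_N\le a\,\delta(t). \tag{11}$$

*Proof.* For $N=0$ the left sides vanish. Assume both bounds for $N$. Then $\|w_\psi(y)\|_N\le a$ for all $y$ and all $\psi\in\Phi^1$. Below we write $\chi=\chi_{xy}$ and $s=\ell(y)$. By (7),
$$w_{\psi\phi}(x)-w_\psi(x)=\int f(x,y)\,\psi(y)\,R(y)\,\nu(dy),$$
where
$$R(y)=\phi(y)\big(u_{\psi\chi\phi}(y)-u_{\psi\chi}(y)\big)-(1-\phi(y))\,u_{\psi\chi}(y).$$

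*Proof of (10).* We have $\|u_{\psi\chi}(y)\|_N\le e^a$. Lemma 7 gives $\|u_{\psi\chi\phi}(y)-u_{\psi\chi}(y)\|_N\le e^a\gamma(t)$. So $\|R(y)\|_N\le e^a$ always. If $s\ge t$, then $\phi(y)=1$ and $\|R(y)\|_N\le e^a\gamma(t)$. By (2) and Lemma 8,
$$\|w_{\psi\phi}(x)-w_\psi(x)\|_{N+1}\le t+(1-t)\gamma(t)\le\delta(t).$$

*Proof of (11).* Take $\psi=1$, so that $w_\psi=0$. Define $\alpha$ by $e^\alpha=e^aM(s)$. Then $a\delta(s)\le\alpha\le a<1$, and hence $\|w_\chi(y)\|_N\le\alpha$.

If $s\ge t$, then $\phi(y)=1$ and $\chi\phi\in\Phi^s$. Lemma 7 gives
$$\|R(y)\|_N\le\Gamma(\alpha,\alpha,\delta(t))=e^aM(s)\gamma(t).$$
If $s<t$, Lemma 7 and $M(s)\ge e/4$ give
$$\|u_{\chi\phi}(y)-u_\chi(y)\|_N\le\Gamma(\alpha,a,1)=e^\alpha+e^a\Big(1-2\sqrt{M(s)/e}\Big)\le e^\alpha .$$
Since also $\|u_\chi(y)\|_N\le e^\alpha$, in this case $\|R(y)\|_N\le e^aM(s)$.

Because $M$ is non-decreasing, $\int_0^tM\le t\int_0^1M$. So (2) and Lemma 8 yield
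$$\|w_\phi(x)\|_{N+1}\le\int_0^tM+\gamma(t)\int_t^1M\le\big(t+(1-t)\gamma(t)\big)\int_0^1M\le a\,\delta(t).\qquad∎$$

## 6. Proof of Theorem 2

**Convergence.** In case (i), apply (8) and (6) with $\mu=e^L|\nu|$. In case (ii), apply (11) with $t=1$. In both cases
$$\|w_\phi(x)\|_\nu\le a(x)\qquad\text{for all }\phi\in\Phi_x. \tag{12}$$
Taking $\phi=0$ gives $\|D(x)\|_\nu\le a(x)$. In case (iii), the same bound follows from Theorem 1(b) and (6), applied to $2e^{\bar B}|\nu|$ and $2a$.

**Finite volume.** By (S), the kernels of $\Xi(z)$ and of $\Xi(e^{-V(x,\cdot)}z)$ are at most $e^{\bar B(J)}$. Also $\|e^{-D(y)}\|_\nu\le e^{a(y)}$. So after the substitution $z=\zeta[\nu]$, both series have norm at most $\exp\int e^{a+\bar B}d|\nu|$. Moreover $\|P\|_\nu\le\int(1+a)\,d|\nu|<\infty$.

Hence the formal identities
$$\Xi(z)=e^{P(\nu)},\qquad \Xi(e^{-V(x,\cdot)}z)=e^{D(x;\nu)}\,\Xi(z)$$
hold numerically. They give $\Xi(z)\neq 0$ and $\rho[z]=\nu$.

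Now let $\nu\ge0$, and let $z'\ge0$ satisfy $\int e^{\bar B}dz'<\infty$ and $\rho[z']=\nu$. We have $1/\Xi(z')\le k(\cdot\,;z')\le\exp\int e^{\bar B}dz'$, and likewise for $z$. So $z'=e^hz$ with $h$ bounded. Jensen's inequality for the Gibbs measure at activity $z$ gives
$$\log\Xi(z')-\log\Xi(z)=\log\mathbb E_z\,e^{\sum_ih(x_i)}\ge\int h\,d\nu .$$
Exchanging $z$ and $z'$ gives the reverse inequality. So equality holds, and $\sum_ih(x_i)$ is almost surely constant. The empty configuration shows that the constant is $0$. The one-point configurations then show that $h=0$ $z$-almost everywhere.

**Any volume, case (iii).** By (9) and (6) with $\mu=e^{a+\bar B}|\nu|$, we have $\|A(x)\|_{e^a|\nu|}\le a(x)$. So the first identity in (4) holds numerically, and $k(\cdot\,;z)z=\nu$.

**Any volume, cases (i) and (ii).** For $X=(x_1,\dots,x_n)$, put $\phi_j=\prod_{i<j}e^{-V(x_i,\cdot)}$. The $n$-point correlation measure is
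$$e^{-H(X)}\,\frac{\Xi(\phi_{n+1}z)}{\Xi(z)}\,z^n(dX),$$
and $\Xi(\phi_{j+1}z)/\Xi(\phi_jz)=k(x_j;\phi_jz)$. So at $z=\zeta[\nu]$ its formal density with respect to $\nu^n$ is
$$g(X)=e^{-H(X)}\prod_{j=1}^nu_{\phi_j}(x_j).$$
If $H(X)<\infty$, then $\phi_j\in\Phi_{x_j}$. Thus (12) gives $\|g(X)\|_\nu\le e^{-H(X)+\sum_ja(x_j)}$.

The Kirkwood–Salsburg equations read
$$g(x,X)=e^{-D(x)-\sum_jV(x,x_j)}\sum_{m\ge0}\frac1{m!}\int\prod_{i=1}^mf(x,y_i)\;g(X,y_1,\dots,y_m)\,\nu^m(dy),$$
with $g(\emptyset)=1$. They hold formally, so it remains to check that the right side converges absolutely.

If $H(X,y_1,\dots,y_m)<\infty$, apply (L) to $x$ and the $y_i$ with $V(x,y_i)<0$. This gives $\prod_i|f(x,y_i)|\le e^{L(x)}\prod_i\bar f(x,y_i)$. Using also (S), the sum over $m$ has norm at most
$$\exp\Big(L(x)+\sum_j(a+L)(x_j)+\int\bar f(x,\cdot)\,e^{a+L}d|\nu|\Big)<\infty.\qquad∎$$

## 7. Proof of Theorem 3

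This is the Widom–Rowlinson model in a single cell. Here
$$\Xi(z)=e^{z_1}+e^{z_2}-1,\qquad \rho_i[z]=z_ie^{z_i}/\Xi(z).$$
Suppose $\|D(1)\|_\nu+\|D(2)\|_\nu<\infty$, with $\nu_1,\nu_2>0$. Then $\zeta$ is holomorphic and bounded on the polydisc $\Delta=\{|\rho_1|<\nu_1,\ |\rho_2|<\nu_2\}$. Near $0$ it is the inverse of $\rho$.

**(a)** Let $\nu=(m+1,e^{-m})$ with $m\ge1$. Choose $a_1>0$ with $\theta e^{\theta a_1}<1$, and put $a_2=\nu_1e^{\theta a_1}$. Then $\nu_2e^{\theta a_2}\to0$ as $m\to\infty$. So both required inequalities hold for large $m$.

Consider the path that runs from $z=(0,0)$ to $(m,0)$ and then along $(m,-s)$, $s\ge0$. On the first part, $\rho[z]=z$. On the second part, $\Xi>e^m-1$, so
$$0<\rho_1<\frac{me^m}{e^m-1}<m+1,\qquad|\rho_2|<\frac{e^{-1}}{e^m-1}<e^{-m}.$$
The path therefore lies in the component of $0$ of the open set $\{\Xi\ne0,\ \rho[z]\in\Delta\}$. If the series converged, the identity theorem would give $\zeta[\rho[z]]=z$ on this component. That is impossible, because $\zeta$ is bounded and the path is not.

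**(b)** We have $\Xi=e^{z_1+z_2}\big(1-(e^{-z_1}-1)(e^{-z_2}-1)\big)$. This does not vanish for $|z_1|,|z_2|<\log2$, so the Taylor series of $\log\Xi$ converges absolutely there.

Suppose the density series converged at $(0.63,0.63)$. Then $z(r)=\zeta_1[(r,r)]=\zeta_2[(r,r)]$ is holomorphic for $|r|<0.63$ and satisfies $z=r(2-e^{-z})$. So $v(r)=2r-z(r)$ satisfies
$$ve^{-v}=re^{-2r},\qquad v(0)=0. \tag{13}$$

Move $r$ from $0$ to $1/2$ along the real axis, and then along the curve $r=\frac{y}{2\sin y}e^{iy}$ for $0<y\le1.15$. On this path $|r|<0.62996$, and $re^{-2r}$ is real and non-negative. On the curved part it equals $\frac y{2\sin y}e^{-y\cot y}$, which is $0.3765\ldots>1/e$ at $y=1.15$.

Let $r_*$ be the first point of the path at which $re^{-2r}=1/e$. Then $r_*\ne1/2$. The map $v\mapsto ve^{-v}$ is locally biholomorphic at each point of $[0,1)$. So before $r_*$, the value $v(r)$ is the root of (13) in $[0,1)$, and hence $v(r_*)=1$. Differentiating (13) at $r_*$ gives $0=(1-2r_*)e^{-2r_*}$, a contradiction. ∎

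## 8. Proof of Corollary 4

**(a)** Theorem 2(ii) gives $\sum_n|\beta_n|(0.42/C)^n\le\log(1/0.42)$, so $R_{\rm vir}\ge 0.42/C$.

For $0\le\rho<0.42/C$, the activity $z(\rho)=\rho\exp(-\sum_n\beta_n\rho^n)$ therefore lies in $[0,1/C)$. For repulsive potentials with $C<\infty$, the pressure $p(z)$ is analytic on $[0,e/C)$ by [10]. The identities
$$p(z(\rho))=\rho-\sum_n\tfrac n{n+1}\beta_n\rho^{n+1},\qquad z(\rho)\,p'(z(\rho))=\rho$$
hold for small $\rho$ by [2]. By analyticity they hold on the whole interval.

**(b)** Write $p(z)=\sum_nb_nz^n$. For $V\ge0$ and $n\ge2$, Penrose [13] (see also [6, Section 3.2]) proved
$$R_{\rm May}\le\Big(\frac n{(n-1)|b_n|}\Big)^{1/(n-1)}.$$
Take spheres of diameter $1$, fix $n$, and let $d\to\infty$. Each tree contributes $(-C)^{n-1}$ to $n!\,b_n$.

Consider a connected graph with a cycle. After choosing a spanning tree, its contribution is bounded by $C^{n-1}$ times the probability that a sum of $j\ge2$ independent uniform points of the unit ball has length at most $1$. The squared length of this sum tends to $j$ in probability, so that probability tends to $0$.

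Thus $|b_n|/C^{n-1}\to n^{n-2}/n!$. Letting $n\to\infty$ afterwards gives $\limsup_{d\to\infty}CR_{\rm May}\le1/e$. Since $0.42\,e>1.14$, the claim follows from (a).

**(c)** Integrate Theorem 1(a). There are $n^{n-1}$ trees on $\{0,\dots,n\}$ in which $0$ is a leaf.

**(d)** The proof of (9) for $|J|=n$ uses (S) for at most $n+1$ points. So at constant activity $r$,
$$\|A(x)\|_r\le b(r):=\sum_{n\ge1}\frac{n^{n-1}}{n!}(e^{\bar B_n}Cr)^n .$$
Suppose $b(r)<\infty$ and put $\nu=re^{-b(r)}$. Induction on $N$ in $D=-A(\cdot\,;e^{-D}\nu)$ gives $\|D(x)\|_{\nu,N}\le b(r)$. This proves the first bound. For the second, choose $e^{\bar B}Cr=\frac12e^{-1/2}$, so that $b(r)\le\frac12$ by (6).

The bound of [8, Theorem 1] is
$$\sup_r\ r\Big(1-\sum_{n\ge1}\frac{(n+1)^{n-1}}{n!}(e^{B_n'}Cr)^n\Big),$$
where $B_1'=\sup V_-$, $B_2'=\frac32\sup V_-$, and $B_n'=\bar B$ for $n\ge3$. Ours is strictly larger, because $\bar B_n\le B_n'$, $n^{n-1}\le(n+1)^{n-1}$, and $e^{-b}>1-b$ for $b>0$. ∎

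**Comparison with $R_{\rm FN}$.** For $V\ge0$, the bound of [6] is $R_{\rm FN}=\sup_{\mu>0}\mu/(2\Psi(\mu)-1)$. Here $\Psi$ is a power series with non-negative coefficients that begins $1+C\mu+\frac12(C^2-\Theta)\mu^2$, where
$$\Theta=\iint|f(0,x)f(0,y)f(x,y)|\,dx\,dy.$$
By symmetry and translation invariance, $\Theta$ is three times the integral over the triangles in which $0$ has the smallest first coordinate. Hence $\Theta\le3(C/2)^2$, and
$$2\Psi(\mu)-1\ge1+2C\mu+C^2\mu^2/4\ge3C\mu.$$
So $R_{\rm FN}\le1/(3C)$, and Corollary 4(a) improves it for every repulsive potential in every dimension.
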